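# POLYNOMIAL THRESHOLDS FOR MONOTONE SYMMETRIC PROPERTIES THROUGH COMMUNICATION COMPLEXITY

Claude

*Autonomous unpublished manuscript*

Symmetry alone bounds the threshold width of a monotone property of $n$ bits by $O(1/\log n)$. We show that the width is polynomially small unless the property is hard to decide. If two players who split the bits can always decide it by exchanging $R$ bits, a threshold located at $1/2$ has width $O(R^3/\sqrt n)$. The proof extends the OSSS inequality from decision trees to arbitrary communication protocols. We also find the optimal bound in terms of Vapnik–Chervonenkis dimension, and show that excluding any one Boolean function as a minor brings the width of such a threshold down to its minimal order $1/\sqrt n$.

**1. Introduction.** Let $\mu_p$ be the law of $n$ independent Bernoulli variables of parameter $p$. A set $A\subset\{0,1\}^n$ is *monotone* if its indicator is nondecreasing in each coordinate. It is *symmetric* if it is invariant under a transitive group of permutations of the coordinates. We always assume that $A$ and its complement are nonempty. For monotone $A$, define $p(a)$ by $\mu_{p(a)}(A)=a$. For $0<\varepsilon<1/2$, the *threshold window* is $[p(\varepsilon),p(1-\varepsilon)]$, and its length $\tau(A,\varepsilon)$ is the *threshold width*.

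Following Kahn, Kalai and Linial [14], Talagrand [28] and Friedgut and Kalai [11], Rossignol [26] obtained the following bound.

THEOREM 1.1. *Uniformly over monotone symmetric sets $A\subset\{0,1\}^n$,*
$$\tau(A,\varepsilon)\le (1+o(1))\frac{\log((1-\varepsilon)/\varepsilon)}{\log n}.$$

The tribes property has width of this order, whereas majority has width of order $n^{-1/2}$. What decides where a given property lies between these two extremes? Perkins [25] points out that there is no general principle for the size of the window.

Two partial answers are known. The first uses a larger group. Bourgain and Kalai [3] began this line of work, and the optimal bounds for graph and hypergraph properties were recently proved in [23, 24]. Those bounds are still powers of $1/\log n$. The second is the OSSS inequality of O'Donnell, Saks, Schramm and Servedio [20]. It gives width $O(Q/n)$ for a symmetric property that can be decided by reading $Q$ bits. It says nothing when a positive fraction of the bits must be read, as for majority. For a threshold at $1/2$ it never gives less than $n^{-1/3}$, because $Q$ is at least of order $n^{2/3}$ there [20].

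We allow all the bits to be read, and limit the information that passes between different parts of the input.

DEFINITION 1.2. Let $J_1,\dots,J_k$ be a partition of $[n]=\{1,\dots,n\}$, with empty parts allowed. Player $j$ sees $x_{J_j}$. In a *protocol*, the players write finitely many messages on a common board. The board determines who speaks next, when to stop, and the output. Each message is an arbitrary function of the board and of the speaker's input. A *randomized protocol* is a protocol drawn at random, independently of $x$.

We denote by $R_k(A)$ the least $R$ such that, for every partition into $k$ parts, some randomized protocol writes at most $R$ bits and outputs $\mathbf 1_A(x)$ with probability at least $2/3$, for every $x$.

Our main result is Theorem 4.1. When $p(1/2)=1/2$, it gives
$$\tau(A,\varepsilon)\le C(k,\varepsilon)\,\frac{R_k(A)^{(k+1)/(k-1)}}{\sqrt n}. \tag{1}$$
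For example, a circuit with $d$ linear threshold gates, of any depth and with any real weights, has $R_2=O(d\log(dn))$; see [18]. Corollary 4.2 also covers the other locations of the threshold. Corollary 4.3 gives width $O(\sqrt{s\log n/n})$ for properties that can be decided with $s$ bits of memory in a bounded number of passes.

The new tool is Theorem 3.2, an OSSS inequality for protocols. For a monotone function under $\mu_p$, it says that *$R$ bits of interaction achieve at most $O(R)$ times the correlation that one player achieves alone*. Thus every noise sensitive monotone function is hard on average when its variables are dealt at random. Lower bounds under product measures, or for random partitions, are known for particular problems; see [1, 4]. I know of no earlier bound of this kind that assumes only monotonicity and noise sensitivity. Gamarnik, Mossel and Zadik [12] relate thresholds to complexity in the opposite direction: narrow windows force large circuits of bounded depth. By (1), wide windows force long communication.

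We also treat two combinatorial measures of complexity, for which we obtain the exact order of the largest width.

DEFINITION 1.3. For $J\subset[n]$, consider the family of sections $\{z:(y,z)\in A\}\subset\{0,1\}^{J^c}$, indexed by $y\in\{0,1\}^J$. We denote by $v(A)$ the maximum over $J$ of its Vapnik–Chervonenkis dimension.

DEFINITION 1.4. A Boolean function $g(\omega_1,\dots,\omega_r)$ is a *minor* of $f$ if it is obtained by replacing each variable of $f$ by $0$, by $1$, by some $\omega_j$ or by some $1-\omega_j$.

For windows bounded away from $0$ and $1$, Theorem 4.4 gives width $O(\sqrt{v/(n\log 2v)})$, where $v=v(A)$. This is optimal over the whole range from majority to tribes. Theorem 5.1 gives width $O(1/\sqrt n)$ as soon as one fixed function is not a minor of $\mathbf 1_A$. That theorem needs no monotonicity. For every class with an excluded minor, it also makes Friedgut's junta theorem [10] quadratic and proves the Fourier min-entropy–influence conjecture of [21].

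Section 2 relates the threshold width to noise stability. Section 3 proves the inequality for protocols, and Section 4 deduces the main bounds. Section 5 deals with excluded minors, and Section 6 with optimality.

**2. Threshold width and noise stability.** Fix $0<p<1$. Expectations and norms refer to $\mu_p$, and logarithms are natural. Put $\sigma^2=p(1-p)$ and
$$c=c_{\rm LS}(p)=\frac{\log((1-p)/p)}{1-2p},\qquad c_{\rm LS}(1/2)=2 .$$
This is the logarithmic Sobolev constant used in [26]. It increases with $|p-1/2|$.

For $f:\{0,1\}^n\to\{0,1\}$, let $\nabla_if=f|_{x_i=1}-f|_{x_i=0}$. We write
$$I_i=\mathbb E|\nabla_i f|,\qquad V=\operatorname{Var}f,\qquad V_J=\operatorname{Var}\mathbb E[f\mid x_J],\qquad W=\sigma^2\sum_i I_i^2 .$$
Let $\hat f(S)$ be the coefficient of $f$ on $\prod_{i\in S}((x_i-p)/\sigma)$, and let $T_\rho$ multiply this coefficient by $\rho^{|S|}$. If $J$ contains each index independently with probability $\rho$, then
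$$\mathbb E V_J=\sum_{S\ne\varnothing}\rho^{|S|}\hat f(S)^2=:\operatorname{Stab}(\rho).$$

For monotone $f$ we have $\hat f(\{i\})=\sigma I_i$, so $W\le V$. If $f=\mathbf 1_A$ is also symmetric, its influences are equal, and Russo's formula reads
$$\frac{d\mu_p(A)}{dp}=\sum_iI_i=\frac{\sqrt{nW}}{\sigma}. \tag{2}$$
We therefore need lower bounds on $W$.

Call a pair $(\rho,\theta)\in[0,1]^2$ *admissible* if every real function $h$ satisfies
$$\langle h,T_\rho h\rangle\le\|h\|_1^{2\theta}\|h\|_2^{2-2\theta}.$$
A pair remains admissible when $\rho$ or $\theta$ decreases.

LEMMA 2.1. *The following pairs are admissible:*

(i) $0<\rho<1$ *and* $\theta=\tanh(\log(1/\rho)/c)$;

(ii) $\rho=\sigma^2c\gamma$ *and* $\theta=1-2\gamma$, *where* $0<\gamma\le1/2$.

PROOF. By Hölder's inequality, the bound $\langle h,T_\rho h\rangle\le\|h\|_{1+\gamma}^2$ implies admissibility with $\theta=(1-\gamma)/(1+\gamma)$. The logarithmic Sobolev inequality and Gross's theorem give this bound for $\gamma=\rho^{2/c}$; see [7]. This proves (i), and also (ii) when $p=1/2$.

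For $p\ne1/2$, put $u=|\log((1-p)/p)|$. The optimal hypercontractive inequality ([22], or [19], Theorem 10.18) gives the same bound whenever
$$\rho\le\frac{\sinh(u\gamma/(1+\gamma))}{\sinh(u/(1+\gamma))}.$$
The right-hand side is at least $u\gamma/(2\sinh u)=\sigma^2c\gamma$, and $(1-\gamma)/(1+\gamma)\ge1-2\gamma$. $\square$

The next lemma is a quantitative form of the Benjamini–Kalai–Schramm theorem [2]; see also [15]. We derive it from the martingale decomposition used in [26] and [9].

LEMMA 2.2. *If $(\rho,\theta)$ is admissible, then $\operatorname{Stab}(\rho)\le\rho W^\theta V^{1-\theta}$.*

PROOF. Let $D_i=\mathbb E[\nabla_if\mid x_1,\dots,x_{i-1}]$. The function $(x_i-p)D_i$ collects the Fourier terms of $f$ whose largest index is $i$. Hence
$$V=\sigma^2\sum_i\|D_i\|_2^2,\qquad \operatorname{Stab}(\rho)=\rho\sigma^2\sum_i\langle D_i,T_\rho D_i\rangle. \tag{3}$$
Apply admissibility to each $D_i$, use $\|D_i\|_1\le I_i$, and apply Hölder's inequality to the sum. $\square$

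**3. An OSSS inequality for communication protocols.** The proof in [20] resamples each bit that is read. A message depends on a whole block of bits, and resampling the block would change $f$ too often. We instead modify the block just enough to make it independent of the message, using Marton's coupling [17].

Let $\lambda=\min(p,1-p)$. For $J\subset[n]$ and $i\in J$, set
$$w_i=\mathbb E\big[\,|\nabla_if|\ \big|\ x_l,\ l\in J,\ l<i\,\big],\qquad \delta(J)=\lambda\sum_{i\in J}\|w_i\|_2^2 .$$
If $f$ is monotone, the first identity of (3), applied to $\mathbb E[f\mid x_J]$, gives
$$\delta(J)=\lambda\sigma^{-2}V_J\le 2V_J. \tag{4}$$

LEMMA 3.1. *Let $Y$ have law $\mu_p$ on $\{0,1\}^J$. Let $M$ be a random variable on the same space, with finitely many values and entropy $H$. One can couple $(Y,M)$ with a vector $Y'$ of law $\mu_p$, independent of $M$, so that*
$$\mathbb P\big(f(Y,Z)\ne f(Y',Z)\big)\le2\sqrt{\delta(J)H}$$
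*whenever $Z$ has law $\mu_p$ on $\{0,1\}^{J^c}$ and is independent of $(Y,M,Y')$.*

PROOF. All indices run over $J$. Let $\nu_i=\mathbb P(Y_i=1\mid M,Y_{<i})$. Draw $M$ first, then independent uniform variables $\xi_i$ on $[0,1]$, and set successively
$$Y_i=\mathbf 1_{\xi_i<\nu_i},\qquad Y_i'=\mathbf 1_{\xi_i<p}.$$
The pair $(Y,M)$ has the prescribed law. The vector $Y'$ has law $\mu_p$ and is independent of $M$.

Pass from $Y'$ to $Y$ by changing the coordinates in increasing order. The value of $f$ changes at step $i$ exactly when $Y_i\ne Y_i'$ and $|\nabla_if|(Y_{<i},Y'_{>i},Z)=1$. Given $M$ and $\xi_{<i}$, these two events are independent, with probabilities $|\nu_i-p|$ and $w_i(Y_{<i})$. Thus
$$\mathbb P\big(f(Y,Z)\ne f(Y',Z)\big)\le\sum_i\mathbb E\big[|\nu_i-p|\,w_i(Y_{<i})\big].$$

Suppose that $p\le1/2$. By the Cauchy–Schwarz inequality, this sum is at most
$$\Big(\sum_i\mathbb E(\sqrt{\nu_i}-\sqrt p)^2\Big)^{1/2}\Big(\sum_i\mathbb E\big[(\sqrt{\nu_i}+\sqrt p)^2w_i(Y_{<i})^2\big]\Big)^{1/2}.$$
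The number $(\sqrt\nu-\sqrt p)^2$ is at most the relative entropy of Bernoulli$(\nu)$ with respect to Bernoulli$(p)$. By the chain rule, the first sum is at most the mutual information of $M$ and $Y$, hence at most $H$.

Since $Y$ has law $\mu_p$, we have $\mathbb E[\nu_i\mid Y_{<i}]=p$. Therefore $\mathbb E[(\sqrt{\nu_i}+\sqrt p)^2\mid Y_{<i}]\le4p$, and the second sum is at most $4\delta(J)$. If $p>1/2$, use $1-\nu_i$ and $1-p$ instead. $\square$

THEOREM 3.2. *Let $f$ be any Boolean function. Consider a protocol on $J_1,\dots,J_k$ with output $g\in[0,1]$. Let $j_t$ be the speaker in round $t$, and let $H_t$ be the entropy of the conditional law of the $t$th message given the earlier messages. Then*
$$|\operatorname{Cov}(f,g)|\le\mathbb E\sum_t\sqrt{\delta(J_{j_t})H_t}. \tag{5}$$
*If $f$ is monotone, $\delta(J_{j_t})$ may be replaced by $2V_{J_{j_t}}$.*

PROOF. Let $X=(X_1,\dots,X_k)$ be the input, split into blocks, and let $\Pi_t$ be the board after $t$ rounds. We construct vectors $U^t=(U_1^t,\dots,U^t_k)$ with the following property:

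($*$) given $\Pi_t$, the pairs $(X_j,U_j^t)$, $1\le j\le k$, are independent, and each $U^t_j$ has law $\mu_p$.

Start with $U^0=X$. Suppose that $U^{t-1}$ is defined, and condition on $\Pi_{t-1}$. If the protocol has stopped, change nothing. Otherwise the speaker $j=j_t$ is fixed, and the message $M_t$ is a function of $X_j$.

Apply Lemma 3.1 to the conditional law of $(U_j^{t-1},M_t)$. Using fresh randomness, draw $U_j^t$ from the law of $Y'$ given $(Y,M)=(U_j^{t-1},M_t)$. Keep $U_l^t=U_l^{t-1}$ for $l\ne j$.

Given $\Pi_{t-1}$, the triple $(X_j,U_j^{t-1},U_j^t)$ is independent of the other players' pairs. Conditioning further on $M_t$ affects only this triple, and leaves $U_j^t$ with law $\mu_p$. This proves ($*$) at time $t$. The same independence lets us take $Z=(U_l^{t-1})_{l\ne j}$ in the lemma, which gives
$$\mathbb P\big(f(U^{t-1})\ne f(U^t)\mid\Pi_{t-1}\big)\le2\sqrt{\delta(J_{j_t})H_t}.$$

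Let $U$ be the final vector. By ($*$), it has law $\mu_p$ and is independent of the final board, hence of $g$. Therefore
$$|\operatorname{Cov}(f,g)|=\big|\mathbb E\big[(f(X)-f(U))(g-\tfrac12)\big]\big|\le\tfrac12\,\mathbb P\big(f(X)\ne f(U)\big).$$
Summing over the rounds proves (5). The last assertion is (4). $\square$

When $p=1/2$ and each player holds one bit, (5) is the OSSS inequality up to an absolute constant. We shall use it with a few large blocks.

COROLLARY 3.3. *Let $f$ be monotone. Give each variable to one of $k$ players, uniformly and independently. Let $g$ be the output of a randomized protocol that may depend on this partition and writes at most $R$ bits. Then*
$$|\operatorname{Cov}(f,g)|\le R\sqrt{(2\log2)\,k\operatorname{Stab}(1/k)}.$$

PROOF. Fix the partition and the protocol, and regard each bit as a message. Then $H_t\le\log2$, and (5) bounds the covariance by $R\,(2\log2\sum_jV_{J_j})^{1/2}$. The partition and the protocol are independent of the input, so we may average this bound. Conclude by Jensen's inequality and $\mathbb EV_{J_j}=\operatorname{Stab}(1/k)$. $\square$

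For instance, the crossing event for critical percolation in a box of side $N$ of the triangular lattice has $\operatorname{Stab}(1/2)=O(N^{-a})$ for some $a>0$; see [27]. Two players who split the sites at random thus need at least order $N^{a/2}$ bits to predict the crossing with constant advantage.

REMARK 3.4. Theorem 3.2 also improves the Kahn–Kalai–Linial bound without monotonicity. Take $p=1/2$, $k=2$ and any set $A$. The pair $(1/2,1/3)$ is admissible, so a random partition satisfies
$$\mathbb E[\delta(J_1)+\delta(J_2)]\le\tfrac12\sum_i\big\langle|\nabla_if|,T_{1/2}|\nabla_if|\big\rangle\le\tfrac12\sum_iI_i^{4/3}.$$
Together with (6) below, this gives $\sum_iI_i^{4/3}\ge V^2/(4R_2(A)^2)$.

**4. Main results.** For $k\ge2$, put
$$\alpha(k,p)=\coth\frac{\log k}{c_{\rm LS}(p)},\qquad\text{so that}\qquad \alpha(k,1/2)=\frac{k+1}{k-1}.$$

THEOREM 4.1. *Let $A\subset\{0,1\}^n$ be monotone and symmetric. For every $k\ge2$ and $0<p<1$, with $V=\mu_p(A)(1-\mu_p(A))$,*
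$$\frac{d\mu_p(A)}{dp}\ge\sqrt{\frac{nV}{p(1-p)}}\left(\frac{\sqrt V}{4R_k(A)}\right)^{\alpha(k,p)}.$$
*More generally, every monotone set $A$, symmetric or not, satisfies*
$$p(1-p)\sum_iI_i^2\ge V\left(\frac{V}{16R_k(A)^2}\right)^{\alpha(k,p)}.$$

PROOF. Let $f=\mathbf 1_A$ and $R=R_k(A)$. Choose a random partition and run the protocol given by Definition 1.2. Its output satisfies
$$\operatorname{Cov}(f,g)=V\big(\mathbb E[g\mid f=1]-\mathbb E[g\mid f=0]\big)\ge V/3. \tag{6}$$
The pair $(1/k,\theta)$ is admissible for $\theta=1/\alpha(k,p)$. Corollary 3.3 and Lemma 2.2 give
$$V^2\le(18\log2)R^2\,k\operatorname{Stab}(1/k)\le16R^2\,V\,(W/V)^\theta .$$
This is the second assertion. The first follows by (2). $\square$

The proof uses the protocol only through (6). Success on average, over the input and the partition, is therefore enough.

COROLLARY 4.2. *Let $A$ be monotone and symmetric, and write $R_k=R_k(A)$.*

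(i) *For $0<\eta<1/2$, the part of the window lying in $[\eta,1-\eta]$ has length at most $(8R_k/\varepsilon)^{\alpha(k,\eta)}/\sqrt n$.*

(ii) *If $p(1/2)=1/2$, then* (1) *holds.*

(iii) *Wherever the window lies, $\tau(A,\varepsilon)\le4n^{-1/(16\log(8R_2/\varepsilon))}$.*

PROOF. In the window, $V\ge\varepsilon/2$. On $[\eta,1-\eta]$ we have $1\le\alpha(k,p)\le\alpha(k,\eta)$. On the intersection, Theorem 4.1 thus bounds the derivative below by $\sqrt n\,(\varepsilon/(8R_k))^{\alpha(k,\eta)}$. This proves (i).

For (ii) we may assume that $n$ is large. By Theorem 1.1, the window lies in $[\eta,1-\eta]$ with $\eta=1/2-O_\varepsilon(1/\log n)$. Then $\alpha(k,\eta)=\alpha(k,1/2)+O_{k,\varepsilon}(1/\log n)$. Since $R_k\le n$, the error in the exponent costs only a constant factor.

For (iii), put $B=\log(8R_2/\varepsilon)$ and $\eta=n^{-1/(16B)}$. We may assume that $\eta\le1/4$. Then $c_{\rm LS}(\eta)\le2\log(1/\eta)$, and $\coth x\le1+1/x$ gives $\alpha(2,\eta)\le4\log(1/\eta)$. By (i), $\tau(A,\varepsilon)\le2\eta+n^{-1/4}\le3\eta$. $\square$

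When there are few rounds, the square root in (5) gives a better exponent. Consider a randomized algorithm that makes $q$ passes over the pairs $(i,x_i)$ and keeps $s$ bits of memory, from which its answer is read. We say that it *decides* $A$ if it errs with probability at most $1/3$, for every $x$ and every order of the pairs.

COROLLARY 4.3. *Let $n\ge2$. If such an algorithm decides a monotone symmetric set $A$, then, wherever the window lies,*
$$\tau(A,\varepsilon)\le C(\varepsilon)\,q\sqrt{\frac{s\log n}{n}}.$$

PROOF. Fix $p$ in the window and put $L=\log(V/W)\ge0$. The Poincaré inequality $V\le\sigma^2\sum_iI_i$ and (2) give $L\le\log(n/\varepsilon)$. Take $k=\lceil(2+L)/(\sigma^2c)\rceil$. Lemma 2.1(ii), with $\gamma=1/(\sigma^2ck)$, and Lemma 2.2 give $\operatorname{Stab}(1/k)\le e^2W/k$.

Deal the variables at random to $k$ players. They simulate the algorithm by writing its memory on the board in turn, $q$ times each. By (5) and (6),
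$$V/3\le qk\sqrt{(2\log2)\,s\operatorname{Stab}(1/k)}\le eq\sqrt{2skW}.$$
Since $k\le(2+L)/\sigma^2$, we have $kW\le(2+L)\,n^{-1}(d\mu_p(A)/dp)^2$. This bounds the derivative below throughout the window, as required. $\square$

In particular, a monotone property of graphs on $N$ vertices that can be decided with $N^{1+o(1)}$ bits and $N^{o(1)}$ passes has width at most $N^{-1/2+o(1)}$.

THEOREM 4.4. *Let $A$ be monotone and symmetric, and let $v=v(A)$. For every $0<p<1$,*
$$\frac{d\mu_p(A)}{dp}\ge\frac1{31}\sqrt{\frac nv\Big(1+\frac{\log v}{c_{\rm LS}(p)}\Big)}\;\mu_p(A)(1-\mu_p(A)).$$
*Consequently $\tau(A,\varepsilon)\le62\sqrt{v/n}\,\log((1-\varepsilon)/\varepsilon)$. If the window lies in $[\eta,1-\eta]$, this bound may be divided by $\sqrt{1+(\log v)/c_{\rm LS}(\eta)}$.*

PROOF. We use a lemma of Haussler [13]: if a random vector $\pi\in\{0,1\}^m$ takes its values in a set of Vapnik–Chervonenkis dimension at most $v$, then
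$$\sum_{l=1}^m\mathbb E\operatorname{Var}\big(\pi_l\mid(\pi_{l'})_{l'\ne l}\big)\le v .$$

Let $f=\mathbf 1_A$. Fix $J$ and $z_1,\dots,z_m\in\{0,1\}^{J^c}$, and put $\pi_l=f(Y,z_l)$, where $Y$ has law $\mu_p$. Write the conditional expectation of $\pi_l$ given the other entries as a function $\psi:\{0,1\}^{m-1}\to[0,1]$ of those entries. Then $\sum_{l'\ne l}\pi_{l'}-\psi$ is nondecreasing in each entry, hence in $Y$. Harris's inequality gives
$$\operatorname{Var}\psi=\operatorname{Cov}(\pi_l,\psi)\le\sum_{l'\ne l}\operatorname{Cov}(\pi_l,\pi_{l'}).$$
Haussler's lemma now yields
$$\sum_l\operatorname{Var}\pi_l-\sum_{l\ne l'}\operatorname{Cov}(\pi_l,\pi_{l'})\le v.$$

Average over independent $z_1,\dots,z_m$ of law $\mu_p$. With $a=V-V_{J^c}$, we obtain $ma-m(m-1)V_J\le v$ for every $m$. If $a>0$, this forces $V_J>0$, and the choice $m=\lceil a/(2V_J)\rceil$ gives $a\le2\sqrt{vV_J}$. Averaging over a random $J$ of density $\rho$,
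$$V-\operatorname{Stab}(1-\rho)\le2\sqrt{v\operatorname{Stab}(\rho)}. \tag{7}$$

Let $L=\log(V/W)$ and $\rho=\sigma^2c/(c+L)$. Lemma 2.1(ii), with $\gamma=1/(c+L)$, and Lemma 2.2 give $\operatorname{Stab}(\rho)\le e^2\rho W$. By Lemma 2.1(i), the pair $(1-\rho,\rho/(2c))$ is admissible, so
$$\operatorname{Stab}(1-\rho)\le Ve^{-\rho-\rho L/(2c)}\le Ve^{-\sigma^2/2}\le V(1-\sigma^2/4).$$
Inserting both bounds in (7),
$$V^2(1+L/c)\le64e^2\,v\sum_iI_i^2 .$$

If $L\ge\frac12\log v$, it follows that $V^2(1+(\log v)/c)\le31^2\,v\sum_iI_i^2$. Otherwise $W>V/\sqrt v$, and the same inequality holds because $\sqrt v\ge1+(\log v)/c$. Now use (2). The bounds on the width follow by integrating the derivative of $\log(\mu_p(A)/(1-\mu_p(A)))$ over the window. $\square$

**5. Excluding a minor.** In this section $f$ need not be monotone. Given weights $t_i\ge0$, write $t(S)=\sum_{i\in S}t_i$. Markov's inequality bounds the Fourier mass of $\{S:t(S)\ge1\}$ by $\sigma^2\sum_it_iI_i$. When a minor is excluded, the influences can be replaced by their squares, at the price of an exponent.

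THEOREM 5.1. *Suppose that some Boolean function of $r$ variables is not a minor of $f$. Let $\beta=2^{-r}\tanh(1/(rc))$. For all weights $t_i\ge0$,*
$$\sum_{S:\,t(S)\ge1}\hat f(S)^2\le3\Big(\sigma^2\sum_it_iI_i^2\Big)^{\beta}.$$

PROOF. We interpolate along a semigroup, as in the proof of Talagrand's inequality in [5], but at $2^r$ points at once.

Choose independent uniform labels $j(i)\in[r]$, and independent points $Y^0,Y^1$ of law $\mu_p$. For $\omega\in\{0,1\}^r$, define $X^\omega$ by $X_i^\omega=Y_i^{\omega_{j(i)}}$. The function $\omega\mapsto f(X^\omega)$ is always a minor of $f$. For $\omega\ne\omega'$, the points $X^\omega$ and $X^{\omega'}$ are $\rho$-correlated for some $\rho\le1-1/r$. This $\rho$ is admissible with $\theta=\tanh(1/(rc))$.

Let $P_s$ be the Markov semigroup that multiplies $\hat f(S)$ by $e^{-s\,t(S)}$. Its generator is $-\sum_it_i(x_i-p)\nabla_i$. Let $g$ be the excluded function, put $f_\omega=\mathbf 1_{f=g(\omega)}$, and set
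$$\Phi(s)=\mathbb E\prod_\omega P_sf_\omega(X^\omega).$$
Then $\Phi(0)=0$. Each $P_1f_\omega$ is at least $h=P_1f\,(1-P_1f)$. Given the labels, $r$ applications of the Cauchy–Schwarz inequality show that
$$\Phi(1)\ge(\mathbb Eh)^{2^r},\qquad\text{where}\quad \mathbb Eh=\sum_S(1-e^{-2t(S)})\hat f(S)^2. \tag{8}$$

Differentiating,
$$\Phi'(s)=-\sum_\omega\sum_it_i\,\mathbb E\Big[(X_i^\omega-p)\,\nabla_iP_sf_\omega(X^\omega)\prod_{\omega'\ne\omega}P_sf_{\omega'}(X^{\omega'})\Big].$$
Fix the labels and integrate over the single bit $Y_i^{\omega_{j(i)}}$. This replaces $X_i^\omega-p$ by $\sigma^2$, and the last product by its increment in that bit. Put $u_i=|\nabla_iP_sf|$. Since the factors lie in $[0,1]$, the increment is at most $\sum_{\omega'\ne\omega}u_i(X^{\omega'})$ in absolute value. Admissibility, the bound $\|u_i\|_1\le I_i$ and Hölder's inequality now give
$$\Phi'(s)\le\sigma^2\sum_it_i\sum_{\omega\ne\omega'}\mathbb E\big[u_i(X^\omega)u_i(X^{\omega'})\big]\le4^r\Big(\sigma^2\sum_it_iI_i^2\Big)^\theta\mathcal E(s)^{1-\theta},$$
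where $\mathcal E(s)=\sigma^2\sum_it_i\|u_i\|_2^2=-\frac12\frac d{ds}\|P_sf\|_2^2$.

We have $\int_0^1\mathcal E\le1$, so Jensen's inequality gives $\Phi(1)\le4^r(\sigma^2\sum_it_iI_i^2)^\theta$. Compare with (8), using $4^{r/2^r}\le2$ and $2/(1-e^{-2})<3$. $\square$

COROLLARY 5.2. *Suppose that some Boolean function of $r$ variables is not a minor of $f$.*

(i) *Let $f=\mathbf 1_A$ be monotone and symmetric. If the window lies in $[\eta,1-\eta]$, then $\tau(A,\varepsilon)\le C(r,\eta,\varepsilon)/\sqrt n$.*

*In the next two statements, $p=1/2$, $I=\sum_iI_i>0$, $0<\varepsilon<1$ and $K=(3/\varepsilon)^{1/\beta}$.*

(ii) *There is a set $J$ of at most $KI^2$ variables such that $\|f-\mathbb E[f\mid x_J]\|_2^2\le\varepsilon$.*

(iii) *All but $\varepsilon$ of the Fourier mass of $f$ is carried by at most $e^{4KI}$ sets. Moreover, $1-2f$ has a Fourier coefficient whose square is at least $e^{-C(r)I}$.*

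PROOF. For (i), take $t_i=1$. Then $W\ge(V/3)^{1/\beta}$, and (2) applies.

For (ii), let $J=\{i:I_i>1/(KI)\}$ and $t_i=\mathbf 1_{i\notin J}$. Then $|J|\le KI^2$ and $\sum_it_iI_i^2\le1/K$.

For (iii), discard the variables of zero influence. Put $\ell_i=\log(e/I_i^2)$ and $t_i=\ell_i/(2KI)$. Since $I_i\ell_i\le2$, we have $\sum_it_iI_i^2\le1/K$. The sets with $t(S)\ge1$ therefore carry mass at most $\varepsilon$. The number of other sets is at most
$$e^{2KI}\prod_i(1+e^{-\ell_i})\le e^{4KI}.$$
With $\varepsilon=1/8$, some squared coefficient of $1-2f$ is at least $\frac12e^{-4KI}$. This proves the last claim when $I\ge1/2$. When $I<1/2$, the squared mean of $1-2f$ is at least $1-I\ge e^{-2I}$. $\square$

The corollary applies, for example, to polynomial threshold functions of degree $d$, which exclude the parity of $d+1$ bits. For halfspaces, (ii) is due to Diakonikolas and Servedio [8]. For general functions the junta size must be exponential in $I$, and the bound of Kelman, Kindler, Lifshitz, Minzer and Safra [16] for the largest coefficient has $I\log I$ in place of $I$. Part (iii) gives the two standard consequences of the entropy–influence conjecture of [11]. It does not prove the entropy inequality itself for these classes.

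**6. Sharpness of the bounds.** The following family runs from majority to a property resembling tribes.

LEMMA 6.1. *Let $n=mb$, with $b\ge8\log(m/\varepsilon)$. Split the coordinates into $m$ blocks of size $b$, and let $A$ be the event that some block contains at least $b/2$ ones. Then $A$ is monotone and symmetric, $v(A)\le m$, the window lies in $[1/4,3/4]$, and*
$$\tau(A,\varepsilon)\ge\frac{1-2\varepsilon}4\sqrt{\frac m{n\log(m/\varepsilon)}}.$$

PROOF. The complement of each section of $A$ is the preimage of a lower orthant of $\mathbb R^m$ under the vector of block sums. Lower orthants have Vapnik–Chervonenkis dimension $m$, so $v(A)\le m$.

Let $B$ be a block sum and $h(p)=\mathbb P(B\ge b/2)$, so that $\mu_p(A)=1-(1-h)^m$. By Hoeffding's inequality, $h(1/4)$ and $1-h(3/4)$ are at most $e^{-b/8}\le\varepsilon/m$. This locates the window.

Inside the window, $h\ge\varepsilon/m$. The bound $\mathbb Ee^{u(B-bp)}\le e^{u^2b/8}$ and Jensen's inequality give
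$$h'=\sigma^{-2}h\,\mathbb E[B-bp\mid B\ge b/2]\le\sigma^{-2}h\sqrt{b\log(1/h)/2}\le4h\sqrt{b\log(m/\varepsilon)}.$$
Since $mh(1-h)^{m-1}\le1$, the derivative of $\mu_p(A)$ is at most $4\sqrt{b\log(m/\varepsilon)}$ there. $\square$

Thus Theorem 4.4 has the right order, including its logarithm, from $v=1$ up to $v$ of order $n/\log n$. The same property is decided in one pass with $m\lceil\log_2(b+1)\rceil$ bits. For a bounded number of passes, Corollary 4.3 is therefore optimal up to logarithmic factors.

By (2) and $W\le V$, no window in $[\eta,1-\eta]$ is shorter than a constant times $n^{-1/2}$, so Corollary 5.2(i) is optimal. Its condition on the location cannot be dropped. For fixed $w$, the disjunction of $n/w$ disjoint conjunctions of $w$ bits has width of order $n^{-1/w}$, and it excludes the conjunction of $w+1$ bits.

Randomized communication cannot be replaced in Theorem 4.1 by nondeterministic communication, since a satisfied tribe can be named with $O(\log n)$ bits. Finally, the sets of Lemma 6.1 have $R_2=O(m\log n)$. The best exponent of $R_2(A)$ in (1) therefore lies between $1/2$ and $3$. I have not determined it.
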